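\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the classification of planar spikes]{Singular limits of the planar plasma problem: a short proof of the classification of Dancer--Yan spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bartolucci, Jevnikar, Wei and Wu which classifies the singular limits of $-\eps^2\Delta v=[v-1]_+^p$ in a planar domain with Dirichlet boundary conditions. Instead of extracting spikes one at a time, we compare a Pohozaev identity with the Payne--Rayner inequality and find that each concentration point carries exactly one spike. The argument uses only one of the three original integral hypotheses. It also shows that all spikes are Dancer--Yan spikes of asymptotically equal height.
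\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p>1$ is fixed and $\om$ is a bounded planar domain with $C^{2,\beta}$ boundary, $0<\beta<1$. Given a total current $I>0$, the plasma problem asks for a function ${\rm v}$ and a constant $\gamma$ such that
\begin{equation}\tag{$F_I$}\label{FI}
-\Delta{\rm v}=[{\rm v}]_+^p\ \text{ in }\om,\qquad {\rm v}=\gamma\ \text{ on }\pa\om,\qquad \int_\om[{\rm v}]_+^p=I .
\end{equation}
It models a plasma filling the part $\{{\rm v}>0\}$ of the cross section of a Tokamak; see \cite{Te,BeBr}. For large $I$ this region may shrink to points, as Caffarelli and Friedman \cite{CF} showed for the analogous problem with $p=1$. In dimension $d\ge3$ the resulting spikes were studied in \cite{FW,W}, classified in \cite{BJW}, and proved to be simple and interior in \cite{CM}. In the plane the model spike is that of Dancer and Yan \cite{DY}; closely related solutions describe steady vortices \cite{SV,CLW}. The planar singular limits were classified by Bartolucci, Jevnikar, Wei and Wu \cite{BJWW}. Theirs is the only proof we know, and our aim is to give a simpler one.

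\medskip

We use the variables of \cite{BJWW}. With $I=\lambda^{\frac p{p-1}}$, $\gamma=\lambda^{\frac1{p-1}}\alpha$ and ${\rm v}=\lambda^{\frac1{p-1}}(\alpha+\lambda\psi)$, problem \eqref{FI} becomes
\begin{equation}\tag{$P_\lambda$}\label{Pl}
-\Delta\psi=[\alpha+\lambda\psi]_+^p\ \text{ in }\om,\qquad \psi=0\ \text{ on }\pa\om,\qquad \int_\om[\alpha+\lambda\psi]_+^p=1 .
\end{equation}
For $\alpha<0$, the substitution $v=\lambda\psi/|\alpha|$, $\eps^{-2}=|\alpha|^{p-1}\lambda$ leads to the study of classical solutions of
\begin{equation}\label{eq}
-\eps_n^2\Delta v_n=[v_n-1]_+^p,\qquad v_n\ge0\quad\text{in }\om,\qquad \eps_n\to0^+ .
\end{equation}
Let $\phi$ be the positive solution of $-\Delta\phi=\phi^p$ in the unit disk $B_1$ with $\phi=0$ on $\pa B_1$, and put
\[
a=\frac2{p-1},\qquad I_{p-1}=\int_{B_1}\phi^{p-1},\qquad I_p=\int_{B_1}\phi^p=-2\pi\phi'(1),\qquad
w^*(z)=\begin{cases}\phi(z),&|z|\le1,\\ \phi'(1)\log|z|,&|z|>1.\end{cases}
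\]
The Dancer--Yan parameters $s_n\to0^+$ and $\theta_n\to+\infty$ are determined by
\begin{equation}\label{stheta}
\theta_n=\frac{I_p}{2\pi}\log\frac1{\sqrt\pi\,s_n}>0,\qquad \eps_n^2=\frac{s_n^2}{\theta_n^{p-1}} .
\end{equation}
The integral bounds of \cite{BJWW}, on the $(p-1)$-mass and on the $p$-mass, are
\begin{equation}\tag{H1}\label{H1}
\frac1{\eps_n^2}\int_\om[v_n-1]_+^{p-1}\le H_{p-1},
\end{equation}
\begin{equation}\tag{H2}\label{H2}
\frac{\theta_n}{\eps_n^2}\int_\om[v_n-1]_+^{p}\le H_p .
\end{equation}
To points $x_n$ with $v_n(x_n)>1$ we attach numbers $t_n>0$ and rescaled functions $u_n$ by
\begin{equation}\label{resc}
v_n(x_n)=1+\frac{\phi(0)}{\theta_nt_n^a},\qquad u_n(z)=\theta_nt_n^a\big(v_n(x_n+s_nt_nz)-1\big).
\end{equation}

The first statement is local and introduces the terminology. It is not used in the proof of the main theorem.

\begin{theorem}\label{thm:local}
Let $v_n$ satisfy \eqref{eq}, \eqref{H1} and \eqref{H2}.

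{\rm(A)} If $\om_0\Subset\om_1\Subset\om$ and $v_n\le1$ in $\om_1$ (vanishing), then $\|v_n\|_{L^\infty(\om_0)}\le C(\om_0,\om_1)\int_{\om_1}v_n$.

{\rm(B)} If $v_n(x_n)=\sup_\om v_n>1$ and $x_n\to x^*\in\om$, then one of the following holds along a subsequence.
\begin{itemize}
\item {\rm[Spike]} $s_nt_n\to0$ and $t_n\to t_\infty\in(T_0,+\infty]$, where $T_0^a=I_p/(2H_p)$. There are $R_n\to+\infty$ with $R_ns_nt_n\to0$ and $\|u_n-w^*\|_{C^2(B_{2R_n})}\to0$. The $(p-1)$-mass and the $p$-mass of $v_n$ in $B_{2R_ns_nt_n}(x_n)$ tend to $I_{p-1}$ and $I_pt_\infty^{-a}$. The spike is of Type I if $t_\infty<+\infty$, and of Type II otherwise.
\item {\rm[Fading]} $s_nt_n\ge c>0$. Locally uniformly, $v_n=1+\eps_n^a(s_nt_n)^{-a}(\zeta+o(1))$ for a continuous function $\zeta\le\phi(0)$, and everywhere in $\om$
\[
\frac1{\eps_n^2}[v_n-1]_+^{p-1}\le\frac{\phi(0)^{p-1}}{(s_nt_n)^2},\qquad
\frac{\theta_n}{\eps_n^2}[v_n-1]_+^{p}\le\frac{\phi(0)^ps_n^a}{(s_nt_n)^{ap}} .
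\]
\end{itemize}
\end{theorem}

Let $G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+H(x,y)$ be the Dirichlet Green function of $\om$. Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $v_n\not\equiv0$ satisfy \eqref{eq}, $v_n=0$ on $\pa\om$, and \eqref{H2}. Along a subsequence there are a set $\Sigma=\{q_1,\dots,q_N\}\subset\om$ of $N\ge1$ distinct points and local maximizers $x_{n,j}\to q_j$ of $v_n$, with $v_n(x_{n,j})>1$, such that the following holds. Let $t_{n,j}$ and $u_{n,j}$ be attached to $x_{n,j}$ by \eqref{resc}.
\begin{itemize}
\item[(a)] $t_{n,j}\to1$, and $\|u_{n,j}-w^*\|_{C^2(B_{2R_n})}\to0$ for some $R_n\to+\infty$ with $R_ns_n\to0$. For large $n$, the points $x_{n,j}$ are the only critical points of $v_n$ in $\{v_n>1\}$.
\item[(b)] $\theta_nv_n\to I_p\sum_{j}G(\cdot,q_j)$ in $C^1_{\rm loc}(\ov\om\setminus\Sigma)$.
\item[(c)] $\displaystyle\frac1{\eps_n^2}\int_\om[v_n-1]_+^{p-1}\to NI_{p-1}$ and $\displaystyle\frac{\theta_n}{\eps_n^2}\int_\om[v_n-1]_+^{p}\to NI_p$.
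\item[(d)] For each $\eta\in(0,1)$ and all large $n$,
\[
\bigcup_{j=1}^NB_{(1-\eta)s_nt_{n,j}}(x_{n,j})\Subset\{v_n>1\}\Subset\bigcup_{j=1}^NB_{(1+\eta)s_nt_{n,j}}(x_{n,j}).
\]
In particular $[v_n-1]_+=0$ outside any given neighborhood of $\Sigma$ for large $n$.
\item[(e)] $(q_1,\dots,q_N)$ is a critical point of the Kirchhoff--Routh Hamiltonian
\[
\mathcal H(y_1,\dots,y_N)=\sum_jH(y_j,y_j)+\sum_{j\ne l}G(y_j,y_l).
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.2]{BJWW}, which is also understood up to subsequences. That theorem assumes in addition \eqref{H1} and a positive lower bound (NV$_p$) on the $p$-mass, which forces $v_n\not\equiv0$. It allows $N_I\ge1$ spikes of Type I and $N_{II}$ of Type II, possibly clustering, with unspecified limits $t_{\infty,j}>T_0$ and corresponding weights $M_\ell$ in $\mathcal H$. Its items (a)--(e) are the ones above, where, in its notation,
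\[
\Sigma_{\rm I}=\Sigma,\quad \Sigma_{\rm II}=\emptyset,\quad N_I=N,\quad N_{II}=0,\quad t_{\infty,j}=M_\ell=1,\quad 1/\gamma_\infty=NI_p .
\]
Note that $1>T_0$, because $H_p\ge NI_p$ by (c).

Returning to \eqref{Pl}, we obtain the following. We write $b_n\sim c_n$ if $b_n/c_n\to1$.

\begin{theorem}\label{thm:plasma}
Let $(\alpha_n,\psi_n)$ solve \eqref{Pl} with $\lambda=\lambda_n\to+\infty$, $\alpha_n\le-1$ and $\frac{\lambda_n}{|\alpha_n|}\log(|\alpha_n|^{p-1}\lambda_n)\le C$. Then Theorem \ref{thm:main} applies to $v_n=\lambda_n\psi_n/|\alpha_n|$, and along the subsequence given there:
\begin{itemize}
\item[(i)] $\lambda_n\theta_n/|\alpha_n|\to NI_p$ and $\lambda_n\int_\om[\alpha_n+\lambda_n\psi_n]_+^{p-1}\to NI_{p-1}$, while
\[
|\alpha_n|\sim\frac p{4\pi N}\lambda_n\log\lambda_n,\qquad \theta_n\sim\frac{pI_p}{4\pi}\log|\alpha_n| ;
\]
\item[(ii)] $\psi_n\to\frac1N\sum_jG(\cdot,q_j)$ in $C^1_{\rm loc}(\ov\om\setminus\Sigma)$, and $\psi_n(x_{n,j}+s_nt_{n,j}z)=\frac{|\alpha_n|}{\lambda_n}+\frac{1+o(1)}{NI_p}u_{n,j}(z)$.
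\end{itemize}
\end{theorem}

\begin{remark}
Our statements correct those of \cite{BJWW} in three places.
\begin{enumerate}
\item There $T_0^a$ is printed as $H_p/(2I_p)$, which cannot be meant since $H_p$ can be enlarged at will. We use the value obtained in \cite[Section 4]{BJWW}. We also restore a factor $t_n$ in the radius of the disk for Type II spikes.
\item In \cite[Theorem 1.1]{BJWW}, cases (A) and (B) are presented as an alternative, but the interior maximum has to be assumed. Indeed, if $0<\dist(x_0,\om)<1$, then $v_n=1+\eps_n^aw^*(\cdot-x_0)$ satisfies the hypotheses for large $n$, exceeds $1$ on a fixed open set, and has no critical point in $\om$.
\item In \cite[Theorem 1.3(i)]{BJWW}, the factor $p-1$ in the two logarithmic asymptotics should be $p$, and the limit of the $(p-1)$-mass should contain $I_{p-1}$.
\end{enumerate}
\end{remark}

The proof in \cite{BJWW} extracts spikes inductively, each at its own scale, and studies how a new spike of each kind interacts with the earlier ones. It uses moving planes both for entire solutions and near $\pa\om$. Our proof needs none of these steps. A direct estimate of the Green potential shows that the $p$-mass concentrates at finitely many points. At a point of mass $m$, the Pohozaev identity says that the energy equals $\kappa m^2$, where
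\[
\kappa=\frac{p+1}{8\pi}.
\]
By the Payne--Rayner inequality, a separate piece of plasma of mass $m'$ has energy at most $\kappa m'^2$. Since $m'^2+(m-m')^2<m^2$ for $0<m'<m$, the highest spike takes all the mass. Its logarithmic tail then keeps $v_n$ below $1$ in the rest of a fixed disk.

The ingredients are classical. The concentration step is modeled on Brezis--Merle \cite{BM}, and the logarithmic potential is used as in Chen--Li \cite{CL}. The inequality is due to Payne and Rayner \cite{PR} for $p=1$; see \cite{CR} for other powers and \cite{BJ} for level set estimates in the plasma problem. Deducing radial symmetry from the Pohozaev identity and the isoperimetric inequality is an idea of Lions \cite{Li}; see also \cite{CK}. Local Pohozaev identities are used to locate blow up points in \cite{MW,BJWW}, to exclude boundary blow up in \cite{RW}, and to exclude clusters in \cite{CM}. The normalization \eqref{resc} comes from \cite{BJWW}, but no result of that paper is used.

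\subsection{Open problems}
Theorem \ref{thm:main} answers some questions raised in \cite[Section 1.1]{BJWW}. It is conjectured there that, on a convex domain and under \eqref{H1}, the $p$-mass of nontrivial Dirichlet solutions cannot tend to zero. By (c) this is true on every domain, even without \eqref{H1}. Moreover, under \eqref{H2} the Dirichlet problem has neither Type II spikes nor clusters. The clusters of \cite{DY} mentioned in \cite{BJWW} concern, as we understand them, a Lazer--McKenna problem in which the level $1$ is replaced by a nonconstant function. We do not address the interaction of spikes in the absence of boundary conditions. For entire solutions of infinite mass, see \cite{BJWW2}.

\medskip

Section \ref{sec:prel} contains the tools, and Section \ref{sec:local} deduces Theorem \ref{thm:local}. Theorem \ref{thm:main} is proved in Sections \ref{sec:conc} and \ref{sec:main}, and Theorem \ref{thm:plasma} in Section \ref{sec:plasma}.

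\section{Preliminaries}\label{sec:prel}

\subsection{Standard facts and scaling}
By \cite{GNN}, the positive solution $\phi$ is unique and radial, and $\phi'<0$ on $(0,1]$. Hence $w^*\in C^2(\R^2)$ solves $-\Delta w^*=[w^*]_+^p$, its only critical point is the origin, and $D^2w^*(0)=-\frac12\phi(0)^p\,{\rm Id}$.

We use linear elliptic theory \cite{GT} freely. In particular, solutions of \eqref{eq} vanishing on $\pa\om$ belong to $C^2(\ov\om)$, and $0<G(x,y)\le\frac1{2\pi}\log\frac{\diam\om}{|x-y|}$ in $\om\times\om$. Both $G$ and $\nabla_xG$ are continuous on $\ov\om\times\ov\om$ off the diagonal, with $G(\cdot,y)=0$ for $y\in\pa\om$.

By \eqref{stheta}, the functions in \eqref{resc} satisfy $-\Delta u_n=[u_n]_+^p$ and $u_n(0)=\phi(0)$. For $E\subset\om$ and $k=-1,0,1$,
\begin{equation}\label{scale}
\int_{(E-x_n)/(s_nt_n)}[u_n]_+^{p+k}=\frac{(\theta_nt_n^a)^{k+1}}{\eps_n^2}\int_E[v_n-1]_+^{p+k}.
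\end{equation}

\subsection{Three elementary lemmas}

\begin{lemma}[Pohozaev identity]\label{lem:poh}
Let $D\subset\R^2$ be a bounded Lipschitz domain with outer normal $\nu$. Let $U\in C^2(\ov D)$ solve $-\Delta U=F'(U)$, where $F\in C^1(\R)$ and $F(U)=0$ on $\pa D$. If $X$ is a constant vector or $X=x-q$, then
\begin{equation}\label{poh}
\int_{\pa D}\Big((X\cdot\nabla U)\,\pa_\nu U-\tfrac12|\nabla U|^2X\cdot\nu\Big)=(\dive X)\int_DF(U).
\end{equation}
\end{lemma}

\begin{proof}
The field $(X\cdot\nabla U)\nabla U-\frac12|\nabla U|^2X+F(U)X$ has divergence $F(U)\dive X$.
\end{proof}

\begin{lemma}[Payne--Rayner inequality]\label{lem:PR}
Let $A\subset\R^2$ be bounded and open. Let $u\in C^2(A)\cap C(\ov A)$ satisfy $u>0$ and $-\Delta u=u^p$ in $A$, and $u=0$ on $\pa A$. Then
\[
\int_Au^{p+1}\le\kappa\Big(\int_Au^p\Big)^2 .
\]
If equality holds and $A\neq\emptyset$, then $A$ is a disk.
\end{lemma}

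\begin{proof}
Put $J(\tau)=\int_{\{u>\tau\}}u^p$. By Sard's theorem, almost every $\tau>0$ is a regular value of $u$. For such $\tau$ the divergence theorem and the coarea formula give $J(\tau)=\int_{\{u=\tau\}}|\nabla u|$ and $-J'(\tau)=\tau^p\int_{\{u=\tau\}}|\nabla u|^{-1}$. By the Cauchy--Schwarz and isoperimetric inequalities,
\[
-J(\tau)J'(\tau)\ge\tau^p\,{\rm length}(\{u=\tau\})^2\ge4\pi\tau^p\,|\{u>\tau\}| .
\]
Since $J^2$ is nonincreasing, integration gives $\frac12J(0)^2\ge\frac{4\pi}{p+1}\int_Au^{p+1}$. In case of equality, $\{u>\tau\}$ is a disk for almost every $\tau\in(0,\max u)$. Then $A$ is a bounded increasing union of disks, hence a disk.
\end{proof}

\begin{lemma}\label{lem:log}
Let $g\ge0$ satisfy $\|g\|_{L^1(\R^2)}+\|g\|_{L^\infty(\R^2)}\le\Lambda$, and put
\[
P[g](z)=\frac1{2\pi}\int_{\R^2}\log\frac{|y|}{|z-y|}\,g(y)\dd y .
\]
Then $-\Delta P[g]=g$ and $|P[g](z)|\le C(\Lambda)\log(2+|z|)$. Moreover, for $R\ge1$ and $|z|\ge2R$,
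\begin{equation}\label{log}
2\pi P[g](z)\le C(\Lambda,R)-\Big(\int_{B_R}g-\int_{\R^2\setminus B_R}g\Big)\log|z| .
\end{equation}
\end{lemma}

\begin{proof}
By the triangle inequality,
\[
\Big|\log\frac{|y|}{|z-y|}\Big|\le\log(1+|z|)+\log_+\frac1{|y|}+\log_+\frac1{|z-y|}.
\]
This gives the first bound and, by Fubini's theorem, the equation in the sense of distributions. For \eqref{log}, use this estimate when $|y|\ge R$, and use $\log\frac{|y|}{|z-y|}\le\log(2R)-\log|z|$ when $|y|<R$.
\end{proof}

\subsection{Rigidity of blow up limits}

\begin{proposition}\label{prop:limit}
Let $u_n$ solve $-\Delta u_n=[u_n]_+^p$ in open sets which eventually contain every disk. If $u_n\le u_n(0)=\phi(0)$ and $\int[u_n]_+^p\le C$, then $u_n\to w^*$ in $C^2_{\rm loc}(\R^2)$.
\end{proposition}

\begin{proof}
The functions $\phi(0)-u_n$ are nonnegative, vanish at $0$ and have uniformly bounded Laplacian. By the Harnack inequality and elliptic estimates, $u_n$ is precompact in $C^2_{\rm loc}(\R^2)$. Let $w$ be a limit point. Then $w\le w(0)=\phi(0)$, and $g=[w]_+^p=-\Delta w$ has finite mass $M>0$.

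The harmonic function $w-P[g]$ is bounded above by $C\log(2+|z|)$, so it is constant. Choosing $R$ with $\int_{B_R}g>M/2$ in \eqref{log}, we see that $w\to-\infty$ at infinity. Thus $g$ has compact support and
\[
\nabla w(z)=-\frac M{2\pi}\frac z{|z|^2}+O(|z|^{-2}).
\]
Now \eqref{poh}, with $X=z$ on disks of radius tending to infinity, gives $\frac{M^2}{4\pi}=\frac2{p+1}\int[w]_+^{p+1}$. This is equality in Lemma \ref{lem:PR}, so $\{w>0\}$ is a disk $B_\ell(z_0)$. By the uniqueness of $\phi$, we have $w=\ell^{-a}\phi((\cdot-z_0)/\ell)$ in this disk, and $\max w=w(0)=\phi(0)$ forces $z_0=0$ and $\ell=1$. So $w-w^*$ is harmonic in $\R^2$ and vanishes in $B_1$, whence $w=w^*$.
\end{proof}

\section{Blow up near an interior maximum}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Part (A) is the mean value property of the nonnegative harmonic function $v_n$. In (B), we may assume that $t_n\to t_\infty\in[0,+\infty]$, and that either $s_nt_n\to0$ or $s_nt_n\ge c>0$.

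In the first case, $u_n\le\phi(0)$ and \eqref{H1} give $\int[u_n]_+^p\le\phi(0)H_{p-1}$, so $u_n\to w^*$ by Proposition \ref{prop:limit}. A diagonal argument provides $R_n$. The limits of the masses follow from \eqref{scale}, and so does the inequality $t_\infty^aH_p\ge I_p$.

In the second case, $\zeta_n=\theta_nt_n^a(v_n-1)$ satisfies $\zeta_n\le\zeta_n(x_n)=\phi(0)$ and $|\Delta\zeta_n|\le\phi(0)^pc^{-2}$. By the Harnack inequality and elliptic estimates, a subsequence converges locally uniformly to some $\zeta$. Since $(\theta_nt_n^a)^{-1}=\eps_n^a(s_nt_n)^{-a}$, this is the stated expansion. The two pointwise bounds restate $\zeta_n\le\phi(0)$.
\end{proof}

\section{Concentration at finitely many interior points}\label{sec:conc}

In this section and the next, $v_n$ is as in Theorem \ref{thm:main}. Put
\[
V_n=\theta_nv_n,\qquad f_n=-\Delta V_n=s_n^{-2}[V_n-\theta_n]_+^p,
\]
and extend $f_n$ by zero outside $\om$. Then $V_n(x)=\int G(x,y)f_n(y)\dd y$, and \eqref{H2} reads $\int f_n\le H_p$. Along a subsequence, $f_n\dd x$ converges weakly to a measure $\mu$ on $\ov\om$. Define the finite set
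\[
\Sigma=\{q\in\ov\om:\ \mu(\{q\})\ge I_p\}=\{q_1,\dots,q_N\},\qquad m_j=\mu(\{q_j\}).
\]

\begin{lemma}\label{lem:conc}
The set $\Sigma$ is not empty, and $v_n<1$ outside any given neighborhood of $\Sigma$ for large $n$. Moreover $\mu=\sum_jm_j\delta_{q_j}$, and
\begin{equation}\label{far}
V_n\to V:=\sum_{q_j\in\om}m_jG(\cdot,q_j)\quad\text{in }C^1_{\rm loc}(\ov\om\setminus\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $h_n=\max V_n-\theta_n$. It is positive, since otherwise $v_n$ would be harmonic, hence zero. Put $\rho_n=s_n(1+h_n)^{-p/2}$, so that $f_n\le\rho_n^{-2}$. For fixed $\delta\in(0,1)$,
\[
\log\frac1{|x-y|}\le\log\frac1\delta+\mathbf 1_{\{|x-y|<\delta\}}\log\frac1{\rho_n}+\log_+\frac{\rho_n}{|x-y|},
\]
and the last term has integral $\pi\rho_n^2/2$ in $y$. By the upper bound for $G$ and \eqref{stheta},
\[
V_n(x)\le\Big(\frac{\theta_n}{I_p}+\frac p{4\pi}\log(1+h_n)\Big)\int_{B_\delta(x)}f_n+C_\delta\qquad\text{for all }x\in\om .
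\]
At a maximum point this yields $h_n\le C\theta_n$, so $\log(1+h_n)=o(\theta_n)$. Dividing by $\theta_n$, we get
\begin{equation}\label{threshold}
v_n(x)\le\frac1{I_p}\int_{B_\delta(x)}f_n+o(1)\qquad\text{uniformly in }x\in\om .
\end{equation}
If $q\in\ov\om\setminus\Sigma$, choose $\delta$ with $\mu(\ov{B_{2\delta}(q)})<I_p$. Then \eqref{threshold} gives $v_n<1$ in $\om\cap B_\delta(q)$ for large $n$. By compactness, $v_n<1$ and $f_n=0$ outside any neighborhood of $\Sigma$ for large $n$. Hence $\mu$ is carried by $\Sigma$, and $\Sigma\ne\emptyset$ because $h_n>0$. Finally, \eqref{far} follows from Green's formula and the continuity of $G$ and $\nabla_xG$.
\end{proof}

\begin{lemma}\label{lem:balance}
We have $\Sigma\subset\om$. For each $j$ and every small $\delta>0$,
\begin{equation}\label{energy}
\int_{B_\delta(q_j)}(V_n-\theta_n)f_n\to\kappa m_j^2 .
\end{equation}
Moreover $\nabla\Phi_j(q_j)=0$, where $\Phi_j=m_jH(\cdot,q_j)+\sum_{l\ne j}m_lG(\cdot,q_l)$.
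\end{lemma}

\begin{proof}
Write $q=q_j$, $m=m_j$ and $D=\om\cap B_\delta(q)$, with $\delta$ small. For large $n$ we have $V_n<\theta_n$ on $\pa D$. So Lemma \ref{lem:poh} applies to $U=V_n$, with $F(V_n)=\frac1{p+1}(V_n-\theta_n)f_n$.

Suppose that $q\in\pa\om$, and take $X=\nu(q)$. On $\Gamma=\pa\om\cap B_\delta(q)$ the integrand in \eqref{poh} equals $\frac12|\nabla V_n|^2X\cdot\nu\ge\frac14|\nabla V_n|^2$. Therefore
\[
\int_\Gamma|\nabla V_n|^2\le6\int_{\om\cap\pa B_\delta(q)}|\nabla V_n|^2 .
\]
Since $V$ has no pole at $q$, \eqref{far} gives $\limsup_n\int_{\pa D}|\nabla V_n|^2\le C\delta$, with $C$ independent of $\delta$. As $\pa D$ has length $O(\delta)$,
\[
I_p\le m=\lim_n\int_Df_n\le\limsup_n\int_{\pa D}|\nabla V_n|\le C\delta,
\]
which is false for small $\delta$.

Thus $q\in\om$ and $D=B_\delta(q)$. On $\pa D$ we have $\nabla V_n\to\nabla V=-b\nu+\nabla\Phi_j$, where $b=m/(2\pi\delta)$. So the integrand in \eqref{poh} converges uniformly to
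\[
\tfrac12b^2X\cdot\nu-b\,X\cdot\nabla\Phi_j+O(|X|).
\]
For constant $X$ we obtain $mX\cdot\nabla\Phi_j(q)=O(\delta)$. For $X=x-q$ we obtain
\[
\lim_n\frac2{p+1}\int_D(V_n-\theta_n)f_n=\frac{m^2}{4\pi}+O(\delta).
\]
The left side does not depend on $\delta$, by Lemma \ref{lem:conc}. Letting $\delta\to0$ proves both claims.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $q=q_j$, $m=m_j$ and a small disk $B=B_\delta(q)$ such that $\ov{B_{2\delta}(q)}$ lies in $\om$ and contains no other point of $\Sigma$. Let $x_n$ maximize $v_n$ on $\ov B$. Since $\int_Bf_n\to m>0$, we have $v_n(x_n)>1$ for large $n$, and then $x_n\to q$ by Lemma \ref{lem:conc}. Define $t_n$ and $u_n$ by \eqref{resc}, and put $D_n=(B-x_n)/(s_nt_n)$. For large $n$ we have $u_n\le\phi(0)$ in $D_n$ and $u_n<0$ on $\pa D_n$.

\medskip
\noindent{\bf Step 1: the highest spike.}
Since $V_n-\theta_n\le\phi(0)t_n^{-a}$ in $B$, \eqref{energy} shows that $t_n$ is bounded. Along a subsequence $t_n\to t\ge0$, and $D_n$ eventually contains every disk. With $M=t^am$, \eqref{scale} and \eqref{energy} give
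\begin{equation}\label{masses}
\int_{D_n}[u_n]_+^p\to M,\qquad \int_{D_n}[u_n]_+^{p+1}\to\kappa M^2 .
\end{equation}
By Proposition \ref{prop:limit}, $u_n\to w^*$ in $C^2_{\rm loc}(\R^2)$. In particular $M\ge I_p$ and $t>0$.

\medskip
\noindent{\bf Step 2: this spike takes all the mass.}
For large $n$ we have $u_n<0$ on $\pa B_2$. So Lemma \ref{lem:PR} applies to $u_n$ on $A_n=\{z\in D_n:|z|>2,\ u_n(z)>0\}$, and $\int_{A_n}u_n^p\to M-I_p$. It also applies to $\phi$ on $B_1$. Hence, by \eqref{masses},
\[
\kappa M^2=\int_{B_1}\phi^{p+1}+\lim_n\int_{A_n}u_n^{p+1}\le\kappa I_p^2+\kappa(M-I_p)^2=\kappa M^2-2\kappa I_p(M-I_p).
\]
Therefore $M=I_p$.

\medskip
\noindent{\bf Step 3: there is no other plasma in $B$.}
For large $n$, $f_n$ vanishes in $B_{2\delta}(q)\setminus B$. Since $\int f_n\le H_p$, Green's formula gives
\begin{equation}\label{near}
V_n(x)=\frac1{2\pi}\int_B\log\frac1{|x-y|}\,f_n(y)\dd y+O(1)\qquad\text{uniformly in }x\in B .
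\end{equation}
Subtracting the value at $x_n$ and rescaling, we get $u_n=P[g_n]+O(1)$ in $D_n$, where $g_n=[u_n]_+^p\mathbf 1_{D_n}$ is bounded in $L^1\cap L^\infty$. By Steps 1 and 2, $\int_{B_1}g_n\to I_p$ and $\int_{\R^2\setminus B_1}g_n\to0$. So \eqref{log} with $R=1$ gives, for large $n$,
\[
u_n(z)\le C-\frac{I_p}{4\pi}\log|z|\qquad\text{for }z\in D_n,\ |z|\ge2 .
\]
Thus $u_n<0$ outside a fixed disk, and on that disk $u_n\to w^*$ in $C^2$. It follows that, for each $\eta\in(0,1)$ and large $n$,
\begin{equation}\label{round}
B_{1-\eta}\Subset\{z\in D_n:u_n(z)>0\}\Subset B_{1+\eta}.
\end{equation}
The origin is the only critical point of $u_n$ in this set, because it is the only one of $w^*$ and is nondegenerate.

\medskip
\noindent{\bf Step 4: the height.}
By \eqref{round}, the part of $\{f_n>0\}$ in $B$ lies within distance $Cs_n$ of $x_n$. Also $V_n(x_n)=\theta_n+O(1)$, since $t>0$. So \eqref{near} at $x=x_n$ gives
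\[
\theta_n+O(1)\ge\frac{m+o(1)}{2\pi}\log\frac1{Cs_n}.
\]
By \eqref{stheta} this means $m\le I_p$. As $m\ge I_p$ by the definition of $\Sigma$, we conclude that $m=I_p$. Then $t^am=M=I_p$ gives $t=1$.

\medskip
\noindent{\bf Conclusion.}
Carry out these steps for $j=1,\dots,N$, and call the resulting points $x_{n,j}$. By Lemma \ref{lem:conc}, $v_n<1$ outside the $N$ disks for large $n$. Statement (a) follows from Steps 1, 3 and 4, with $R_n$ given by a diagonal argument. Statement (b) is \eqref{far} with $m_j=I_p$, and (d) is \eqref{round}. Statement (c) follows from \eqref{scale}, \eqref{round} and (a). Finally, $G$ and $H$ are symmetric and all $m_j$ equal $I_p$, so Lemma \ref{lem:balance} gives
\[
\nabla_{y_j}\mathcal H(q_1,\dots,q_N)=\frac2{I_p}\nabla\Phi_j(q_j)=0,
\]
which is (e). \qed

\section{The proof of Theorem \ref{thm:plasma}}\label{sec:plasma}

The function $v_n\not\equiv0$ solves \eqref{eq} with $\eps_n^{-2}=|\alpha_n|^{p-1}\lambda_n\to+\infty$, and vanishes on $\pa\om$. Put $L_n=\log(|\alpha_n|^{p-1}\lambda_n)$. By \eqref{stheta}, $\log s_n\sim\log\eps_n$, so $\theta_n\sim\frac{I_p}{4\pi}L_n$. The constraint in \eqref{Pl} gives
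\[
\frac{\theta_n}{\eps_n^2}\int_\om[v_n-1]_+^p=\frac{\lambda_n\theta_n}{|\alpha_n|},
\]
which is bounded by hypothesis. Hence Theorem \ref{thm:main} applies, and (c) gives the two limits in (i). The first of them reads $|\alpha_n|\sim\lambda_nL_n/(4\pi N)$. Taking logarithms, $\log|\alpha_n|=\log\lambda_n+o(L_n)$. So $L_n\sim p\log\lambda_n\sim p\log|\alpha_n|$, which completes (i). Since $\psi_n=\frac{|\alpha_n|}{\lambda_n\theta_n}\,\theta_nv_n$, part (ii) follows from (a), (b) and (i). \qed

\end{document}
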